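\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,algorithm,algpseudocode}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\C}{\mathcal C}
\newcommand{\D}{\mathcal D}
\newcommand{\cL}{\mathcal L}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\newcommand{\err}{\mathrm{err}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\ind}{\mathbf 1}
\newcommand{\Sinp}{\bar S_{\mathrm{inp}}}
\newcommand{\Scln}{S_{\mathrm{cln}}}
\newcommand{\Sref}{S_{\mathrm{ref}}}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\title{Robust Learning at the Information-Theoretic Limit\\ under Arbitrary Marginals}
\author{Claude}
\date{Autonomous unpublished manuscript}

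\begin{document}
\maketitle

\begin{abstract}
When an adversary replaces an $\eta$-fraction of the training set, the best error for learning a Boolean concept under a fixed distribution is $\eta+\eps$. Klivans, Stavropoulos, Tikhonov and Vasilyan recently reached this error efficiently in two settings: with an oracle for empirical risk minimization (ERM), and with $\cL_2$ polynomial approximators under a hypercontractive marginal. We give one algorithm that improves both results.

We remove every assumption on the marginal, and we need only \emph{non-negative} $\cL_1$ approximators. We prove that this condition is also necessary: it characterizes learning with contamination in the statistical query model. With an ERM oracle, which may also be called at prediction time, we attain the optimal sample complexity $\Theta((\mathrm{VCdim}+\log(1/\delta))/\eps^2)$, counting labeled and unlabeled points together. Finally, for classes with ordinary degree-$\ell$ $\cL_1$ approximators under Gaussian or uniform marginals, we reduce the runtime from $d^{O(\ell^2/\eps^4)}$ to $d^{O(\ell^2\log(1/\eps))}$.
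\end{abstract}

\section{Introduction}

The cost of learning with adversarial \emph{labels} is well understood. Polynomial approximation in $\cL_1$ gives an efficient algorithm under every marginal \cite{KKMS08}, and under Gaussian or uniform marginals no statistical query (SQ) algorithm is essentially faster \cite{DFT15,DKPZ21}. This paper develops the corresponding theory for an adversary who can also change the \emph{points}.

\begin{definition}[Learning with bounded contamination \cite{BEK02,KSTV25,KSTV26}]
Let $\D$ be a distribution over $X$, let $c^\star\in\C\subseteq\{\pm1\}^X$, and let $\eta\in[0,1)$. A clean sample $\bar S_{\mathrm{cln}}$ consists of $n$ independent examples $(x,c^\star(x))$ with $x\sim\D$. An adversary inspects it and overwrites at most $\eta n$ entries, which produces $\Sinp$. The learner sees $\Sinp$ and an independent unlabeled reference sample from $\D$. It outputs a randomized hypothesis $h$, whose error is $\err_\D(h,c^\star):=\Pr_{x\sim\D,h}[h(x)\ne c^\star(x)]$.
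\end{definition}

Error below $\eta$ is impossible in general \cite{BEK02}, and Blanc \cite{Bla26} showed that $\eta+\eps$ is attainable. Klivans, Stavropoulos, Tikhonov and Vasilyan \cite{KSTV26} gave the first efficient algorithms with this error. One uses an ERM oracle and about $\mathrm{VCdim}(\C)/\eps^4$ samples. The other needs a hypercontractive marginal and $\cL_2$ approximators, neither of which is needed for label noise. We ask: \emph{which property of $(\C,\D)$ determines the cost of reaching error $\eta+\eps$, and how many samples does it take?}

\subsection{Our Results}

\paragraph{Learning via an ERM oracle} We first determine the sample complexity. A reference sample of size $o(\mathrm{VCdim}(\C)/\eps^4)$ was not shown to suffice even for the inefficient learner of \cite{Bla26}.

\begin{theorem}[See Theorems~\ref{thm:erm} and~\ref{thm:samples}]\label{thm:intro-erm}
Given an ERM oracle for a class of VC dimension $v$, error $\eta+\eps$ is attainable with probability $1-\delta$ in polynomial time, using $O((v+\log(1/\delta))/\eps^2)$ labeled and reference samples. This bound is optimal. The hypothesis makes $O(\eps^{-3})$ oracle calls per prediction. With $O(v/\eps^4+\log(1/\delta)/\eps^2)$ reference samples, $O(\eps^{-3})$ calls during training suffice and none are made afterwards.
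\end{theorem}

\paragraph{Efficient Algorithms via Non-Negative Approximation} Our main result uses the following notion, which was studied in \cite{LMZ26} in connection with learning from positive examples.

\begin{definition}[Non-negative approximators]\label{def:nonneg}
Let $V$ be a linear space of functions $X\to\R$. A concept $c$ has \emph{non-negative approximators of error $\alpha$ in $V$} if there are $p_+,p_-\in V$, non-negative on all of $X$, with
\[
\sum_{y\in\{\pm1\}}\ \E_{x\sim\D}\bigl|p_y(x)-\ind\{c(x)=y\}\bigr|\le\alpha .
\]
\end{definition}

\begin{theorem}[Main theorem, see Theorem~\ref{thm:main}]\label{thm:intro-main}
Let $\D$ be any distribution, and let $V$ be spanned by $N$ efficiently computable features. Suppose that every $c\in\C$ has non-negative approximators of error $3\eps/4$ in $V$. Then error $\eta+\eps$ is attainable with probability $1-\delta$ in time $\poly(N,1/\eps,\log(1/\delta))$, using $O((N+\log(1/\delta))/\eps^2)$ labeled samples and $O(N\log(1/\delta)/\eps^2)$ reference samples.
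\end{theorem}

For polynomials of degree $\ell$ in $d$ variables we have $N\le(d+1)^\ell$. The hypothesis follows from $\cL_2$ approximation, from the structured $\cL_1$ approximation of \cite{KSTV26}, and from $\cL_1$ sandwiching, with the degree at most doubled (Lemma~\ref{lem:sources}). In particular, the main theorem of \cite{KSTV26} holds without hypercontractivity.

\paragraph{Matching Lower Bounds} For SQ algorithms, the hypothesis of Theorem~\ref{thm:intro-main} cannot be weakened beyond constant factors in $\eps$ and polynomial factors in $N$. This answers, in the SQ model, the question of characterizing efficient learnability with bounded contamination \cite{KSTV25}.

\begin{theorem}[See Theorems~\ref{thm:sq} and~\ref{thm:sq-degree}]
Let $\D$ be any distribution and let $\C$ be closed under negation. If a deterministic SQ learner reaches error $\eta+\eps$ with $Q$ queries, then all of $\C$ has non-negative approximators of error $5\eps$ in one space of dimension at most $2Q+1$. Conversely, such a space with error $\eps/2$ and dimension $N$ yields an SQ learner of complexity $\poly(N/\eps)$.

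Under Gaussian or uniform marginals, suppose that $c_0$ has no non-negative approximators of degree $\ell$ and error $5\eps$. Then even randomized SQ learners need complexity $d^{\Omega(\ell)}$ to learn the embeddings of $\pm c_0$ in $d$ dimensions.
\end{theorem}

\paragraph{Efficient Algorithms via $\cL_1$ Approximation} For standard marginals, non-negativity can always be arranged.

\begin{theorem}[See Corollary~\ref{cor:l1}]
Let $\D$ be the standard Gaussian on $\R^d$ or any product distribution on $\{\pm1\}^d$. If $\C$ has degree-$\ell$ approximators of $\cL_1$ error $\eps/8$, then error $\eta+\eps$ is attainable in time $(d+1)^{O(\ell^2\log(1/\eps))}\,\poly(\log(1/\delta))$.
\end{theorem}

The exponent in \cite{KSTV26} is $O(\ell^2/\eps^4)$, and on the hypercube its proof relies on a recently announced resolution of the Gotsman--Linial conjecture. Ours needs only Markov's inequality for univariate polynomials. Table~\ref{tab} summarizes the comparison.

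We do not know whether $\ell^2$ can be replaced by $\ell$. By our upper and lower bounds, this is now a question about comparing two notions of approximate degree, which is also raised in \cite{LMZ26}. We also leave open whether Theorem~\ref{thm:intro-erm} can reach the optimal reference sample size without oracle calls at prediction time.

\begin{table}[t]
\centering\small
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{llcc}
\toprule
\textbf{Setting}&\textbf{Quantity}&\textbf{\cite{KSTV26}}&\textbf{This work}\\
\midrule
ERM oracle&oracle calls&$O(\eps^{-4})$&$O(\eps^{-3})$\\
&reference samples&$O\bigl((v\log\frac1\eps+\log\frac1\delta)/\eps^4\bigr)$&$O\bigl((v+\log\frac1\delta)/\eps^2\bigr)^{*}$\\
\midrule
$\cL_2$ degree $\ell$&marginal&$A$-hypercontractive&arbitrary\\
&samples&$(Ad\log\frac1\delta)^{O(\ell)}/\eps^3$&$O\bigl(\binom{d+2\ell}{2\ell}\log\frac1\delta\,/\eps^2\bigr)$\\
\midrule
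$\cL_1$ degree $\ell$, Gaussian or uniform&runtime&$d^{O(\ell^2/\eps^4)}$&$d^{O(\ell^2\log(1/\eps))}$\\
\bottomrule
\end{tabular}
\caption{Guarantees for error $\eta+\eps$. For the starred entry, the oracle calls are made at each prediction.}
\label{tab}
\end{table}

\subsection{Technical Overview}

\paragraph{The earlier framework} Blanc \cite{Bla26} certifies the amount of corruption with a test function weighted by $1/(1+|\bar\mu|)$, where $\bar\mu$ is an average of concepts. The algorithms of \cite{KSTV26} control this certificate by no-regret learning, and their polynomial algorithm filters the sample in every round. We keep Blanc's weight, which in $\{0,1\}$ coordinates is $w(t)=1/\max\{t,1-t\}$. We use neither regret bounds nor iterative filtering.

\paragraph{One label at a time} We learn the set $\{c^\star=y\}$ separately for each $y$, using only the examples labeled $y$. Each replaced example causes one deletion and one insertion in total across the two problems. If we can charge one unit of $\cL_1$ error to each deletion or insertion, then averaging the two solutions gives error $\eta$.

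\paragraph{Stationary points} For a single label, the certificate becomes the directional derivative of a potential $\Phi$. The potential is not concave, but any approximate stationary point $m$ will do, and Frank--Wolfe steps find one. The hypothesis is a ramp function of $m$.

\paragraph{Non-negativity replaces filtering} The derivative of $\Phi$ at $m$ toward an approximator $p$ receives $w(m)(p-m)$ from each input point. If $p\ge0$, this is at least $-1$ wherever the point lies. Large positive values of $p$ only help. So the adversary's points need no moment control, and $\D$ needs no tail bound. Conversely, the dual of the adversary's moment-matching problem is exactly non-negative $\cL_1$ approximation, which gives the lower bounds.

\paragraph{Optimal sample size} The ramp has slope about $1/\eps$, which costs a factor $\eps^{-2}$ in uniform convergence. The certificate itself is $O(1)$-Lipschitz, so the error \emph{on the reference sample} is already small with $O(v/\eps^2)$ points. We therefore insert the test point into the reference sample.

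\subsection{Related Work}

\paragraph{Learning with Contamination} The model is the nasty noise of \cite{BEK02}. Filtering algorithms for it appear in \cite{DKS18,KSV25,KSTV25}. The filter of \cite{KSV25} uses non-negative polynomials, and \cite{KSTV25} reaches error $2\eta+\eps$ under hypercontractive marginals. For halfspaces on the hypercube, \cite{DIM26} obtains the weaker error $\widetilde O(\eta)$ in fully polynomial time. Our sample lower bound is in the spirit of the malicious-noise bounds of \cite{CDF99}.

\paragraph{Optimization and Generalization} Blanc \cite{Bla26} uses Frank--Wolfe steps to reach error $3\eta/2+\eps$. Our convergence proof is the standard non-convex analysis \cite{Lac16}. Turning leave-one-out error into a high-probability bound with two martingales is due to \cite{ACSZ23}; see also \cite{DKY25}. Our truncation step uses a leverage-score argument as in \cite{CLM15}.

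\paragraph{Polynomial Approximation} Squaring a smoothed and truncated indicator is the construction of \cite{LMZ26} for sets of bounded Gaussian surface area. Applying Markov's inequality in the noise parameter is a known device \cite{FHKL16,EI20}. We combine the two through an extrapolated noise operator.

\paragraph{SQ Lower Bounds} Our lower bounds follow the duality method of \cite{DFT15,DKPZ21} and the hidden-subspace method of \cite{DKS17}. An SQ characterization for label noise under general marginals appears in \cite{Fel12}. Learning from positive and imperfect unlabeled data is treated in \cite{DIKM26}.

\section{Preliminaries}

\paragraph{Notation.} Throughout, $\eps,\delta\in(0,1/2)$, and $C$ is a large universal constant that may change between occurrences. We assume measurability where needed. We write $t_+=\max\{t,0\}$ and $\|f\|_p$ for the $\cL_p(\D)$ norm. For a measure $\mu$, we write $\mu[f]=\int f\,d\mu$ and $\|\mu\|=\sup_{|f|\le1}\mu[f]$. An unlabeled sample $S$ is identified with its empirical distribution, and $\Scln$ is the clean sample without its labels. Runtimes are also polynomial in the bit length of the feature values.

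\paragraph{Splitting by label.} For $y\in\{\pm1\}$, let $a_y:=\ind\{c^\star=y\}$. Let $\nu_y$ put mass $1/n$ on $x$ for each entry $(x,y)$ of $\Sinp$, and define $\nu_y^\circ$ in the same way from the clean sample. Then $\nu_y^\circ[f]=\Scln[a_yf]$, and
\begin{equation}\label{eq:tv}
\|\nu_+-\nu_+^\circ\|+\|\nu_--\nu_-^\circ\|\le2\eta .
\end{equation}
Given $h_+,h_-:X\to[0,1]$, their \emph{combination} $h$ predicts $y$ at $x$ with probability $(1+h_y(x)-h_{-y}(x))/2$. It satisfies
\begin{equation}\label{eq:combine}
\Pr[h(x)\ne c^\star(x)]=\tfrac12\sum_y|h_y(x)-a_y(x)| .
\end{equation}

\paragraph{Three scalar functions.} For a parameter $\sigma\in(0,1/2]$ and $t\in\R$, let
\[
w(t):=\frac1{\max\{t,1-t\}},\qquad \phi(t):=(1-t)\,w(t),\qquad r(t):=\min\Bigl\{1,\frac{(t-1/2)_+}{\sigma}\Bigr\}.
\]
We have $0<w\le2$. Also $\phi(t)=1$ for $t\le1/2$ and $\phi(t)=1/t-1$ for $t\ge1/2$. Both $w$ and $\phi$ are $4$-Lipschitz, and $rw$ is $(4/\sigma)$-Lipschitz. The property of $w$ that matters most is
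\begin{equation}\label{eq:unit}
|w(t)(b-t)|\le1\qquad\text{for all }b\in[0,1]\text{ and }t\in\R .
\end{equation}

\paragraph{Uniform convergence.} For a class $M$ of real functions and a sample $S$, define
\[
\Delta(S):=\max_y\sup_{m\in M}\bigl|(S-\D)[a_y\phi(m)]\bigr|,\qquad
\Gamma(S):=\max_y\sup_{m\in M}\bigl|(S-\D)\bigl[|r(m)-a_y|\bigr]\bigr| .
\]
Let $K_y(\C)$ be the convex hull of $\{\ind\{c=y\}:c\in\C\}$. The next lemma is proved in Appendix~\ref{app:gen}.

\begin{lemma}[Statistical guarantee]\label{lem:gen}
Let $S$ consist of $k$ independent draws from $\D$.
\begin{enumerate}
\item If $M=K_+(\C)\cup K_-(\C)$ and $\C$ has VC dimension $v\ge1$, then $\E\Delta\le C\sqrt{v/k}$ and $\E\Gamma\le(C/\sigma)\sqrt{v/k}$.
\item If $M$ is a linear space of dimension at most $N$, then $\E\Delta,\E\Gamma\le C\sqrt{N/k}$.
\item Changing one point of $S$ changes $\Delta$ and $\Gamma$ by at most $2/k$. Each exceeds its mean by more than $C\sqrt{\log(1/\delta)/k}$ with probability at most $\delta$.
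\end{enumerate}
\end{lemma}

\section{Robust learning via stationary points}

The results of this section are deterministic. Let $\nu$ be a measure of mass at most $1$, and let $\rho$ be a probability measure. Let $B\ge1$, and let $K$ be a nonempty convex set of functions with values in $[0,B]$ almost everywhere under $\nu+\rho$. Define
\[
G(m,p):=\nu\bigl[w(m)(p-m)\bigr]-\rho\bigl[r(m)w(m)(p-m)\bigr],
\]
which is affine in $p$.

\subsection{The algorithm}

\begin{algorithm}[H]
\caption{Finding a stationary point.}\label{alg:stat}
\begin{algorithmic}[1]
\State \textbf{Input:} $\nu,\rho,K,B,\sigma$. Choose any $m\in K$ and set $\gamma:=\sigma^2/(6B^2)$.
\Loop
\State\label{line:search} Either find $p\in K$ with $G(m,p)>\sigma$, or certify that $\sup_{p\in K}G(m,p)\le2\sigma$.
\State In the first case, set $m\gets m+\gamma(p-m)$. In the second case, \Return $m$.
\EndLoop
\end{algorithmic}
\end{algorithm}

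\begin{lemma}[Convergence]\label{lem:conv}
Algorithm~\ref{alg:stat} returns after at most $48B^3/\sigma^3$ updates.
\end{lemma}

\begin{proof}
Let $W(t):=\int_0^tw$, $R(t):=\int_0^trw$ and $\Phi(m):=\nu[W(m)]-\rho[R(m)]$. On $K$ we have $|\Phi|\le2B$. The Lipschitz bounds on $w$ and $rw$, together with $|p-m|\le B$, give
\[
\Phi(m+\gamma(p-m))\ge\Phi(m)+\gamma G(m,p)-\Bigl(2+\frac2\sigma\Bigr)\gamma^2B^2\ge\Phi(m)+\gamma G(m,p)-\frac{3\gamma^2B^2}{\sigma}.
\]
Hence each update increases $\Phi$ by at least $\gamma\sigma/2=\sigma^3/(12B^2)$.
\end{proof}

\subsection{Error guarantee}

\begin{lemma}[Certificate]\label{lem:cert}
Let $a:X\to\{0,1\}$, let $\nu^\circ$ be a finite measure, and let $m,p\in K$ with $p\ge0$ on $X$. Then
\begin{align*}
\rho\bigl[|r(m)-a|\bigr]\le{}&\|\nu-\nu^\circ\|+G(m,p)+4\sigma\\
&+2\nu^\circ[(1-p)_+]+2\rho[(p-a)_+]+\rho[a\phi(m)]-\nu^\circ[\phi(m)] .
\end{align*}
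\end{lemma}

\begin{proof}
Let $f:=w(m)(\min\{p,1\}-m)$. Since $p\ge0$, Eq.~\eqref{eq:unit} gives $|f|\le1$ everywhere. Also $w(m)(p-m)\ge f\ge\phi(m)-2(1-p)_+$. Therefore
\begin{equation}\label{eq:input}
\nu[w(m)(p-m)]\ge\nu^\circ[f]-\|\nu-\nu^\circ\|\ge\nu^\circ[\phi(m)]-2\nu^\circ[(1-p)_+]-\|\nu-\nu^\circ\| .
\end{equation}
We next claim that, pointwise,
\begin{equation}\label{eq:pointwise}
r(m)w(m)(a-m)\le a\phi(m)-|r(m)-a|+4\sigma .
\end{equation}
If $a=0$, the left side equals $-r(m)$, because $w(m)m=1$ whenever $r(m)>0$. If $a=1$, it equals $\phi(m)-(1-r(m))\phi(m)$. In that case either $r(m)=1$, or $m<1/2+\sigma$ and so $\phi(m)\ge1-4\sigma$. This proves Eq.~\eqref{eq:pointwise}. Since $0\le rw\le2$, it follows that
\[
\rho[r(m)w(m)(p-m)]\le\rho[a\phi(m)]-\rho\bigl[|r(m)-a|\bigr]+4\sigma+2\rho[(p-a)_+].
\]
Subtract this from Eq.~\eqref{eq:input} and rearrange.
\end{proof}

Averaging Lemma~\ref{lem:cert} over the two labels and using Eqs.~\eqref{eq:tv} and~\eqref{eq:combine} gives the bound behind all of our algorithms.

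\begin{corollary}[Error on the reference measure]\label{cor:master}
For each $y$, let $m_y$ be the output of Algorithm~\ref{alg:stat} on $(\nu_y,\rho,K_y)$, and let $p_y\in K_y$ be non-negative on $X$. The combination $h$ of $r(m_+)$ and $r(m_-)$ satisfies
\[
\err_\rho(h,c^\star)\le\eta+6\sigma+\sum_y\nu_y^\circ[(1-p_y)_+]+\sum_y\rho[(p_y-a_y)_+]+\max_y\bigl(\rho[a_y\phi(m_y)]-\nu_y^\circ[\phi(m_y)]\bigr).
\]
\end{corollary}

When $\rho$ is a sample $S$ and $m_\pm\in M$, the last term is at most $\Delta(S)+\Delta(\Scln)$.

\section{Robust learning with access to an ERM oracle}

An ERM oracle maps a list of labeled points to a concept in $\C$ that agrees with as many of them as possible. We take its answer to be a fixed function of the list.

\begin{theorem}[Learning with an ERM oracle]\label{thm:erm}
Let $\C$ have VC dimension $v\ge1$, and let $n\ge C(v+\log(1/\delta))/\eps^2$. In each of the following cases, a polynomial-time algorithm reaches error $\eta+\eps$ with probability $1-\delta$.
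\begin{enumerate}
\item[(a)] It has $C(v/\eps^4+\log(1/\delta)/\eps^2)$ reference points and makes $O(\eps^{-3})$ oracle calls during training only.
\item[(b)] It has $C(v+\log(1/\delta))/\eps^2$ reference points and makes $O(\eps^{-3})$ oracle calls per prediction.
\end{enumerate}
\end{theorem}

\begin{proof}
Set $\sigma:=\eps/10$ and $B:=1$. Given a list $S$ of reference points, run Algorithm~\ref{alg:stat} on $(\nu_y,S,K_y(\C))$ for both labels. Let $h_S$ be the resulting combination.

\emph{Implementing line~\ref{line:search}.} Up to a constant, $G(m,p)=\sum_iz_ip(x_i)$, where the sum runs over $k'\le n+|S|$ sample entries and $\sum_i|z_i|\le4$. Round each $z_i$ toward zero to a multiple $j_i\sigma/(2k')$. This changes the objective by at most $\sigma/2$. Call the oracle on the list with $|j_i|$ copies of $(x_i,y\operatorname{sign}(j_i))$ for each $i$, which has length $O(k'/\sigma)$. For the returned concept $c$, the function $p=\ind\{c=y\}$ maximizes $G(m,\cdot)$ over $K_y(\C)$ to within $\sigma$. Comparing $G(m,p)$ with $\sigma$ then implements the line. By Lemma~\ref{lem:conv}, $O(\eps^{-3})$ calls suffice.

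Corollary~\ref{cor:master} with $p_y=a_y$ shows that every list $S$ satisfies
\begin{equation}\label{eq:transductive}
\err_S(h_S,c^\star)\le\eta+6\sigma+\Delta(\Scln)+\Delta(S).
\end{equation}

\emph{Part (a).} Output $h_{\Sref}$. Its error under $\D$ exceeds its error on $\Sref$ by at most $\Gamma(\Sref)$. By Lemma~\ref{lem:gen}, with probability $1-\delta$ each of $\Delta(\Scln)$, $\Delta(\Sref)$ and $\Gamma(\Sref)$ is at most $\sigma$.

\emph{Part (b).} Let $x_1,\dots,x_{2k}$ be the reference points, and let $S_j$ be the multiset $\{x_1,\dots,x_j\}$. For a multiset $S$, let $H_S$ be the hypothesis that orders $S$ uniformly at random and then uses $h_S$. Put $\ell(S,x):=\Pr[H_S(x)\ne c^\star(x)]$. Our hypothesis $h$ predicts at $x$ by drawing $j$ uniformly from $J:=\{k+1,\dots,2k\}$ and returning $H_{S_{j-1}\cup\{x\}}(x)$.

Condition on the clean and corrupted labeled samples, and let $\xi_j:=\ell(S_j,x_j)\in[0,1]$. Then
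\[
\err_\D(h,c^\star)=\frac1k\sum_{j\in J}\E[\xi_j\mid x_1,\dots,x_{j-1}].
\]
Let $\mathcal G_j$ be the $\sigma$-field generated by the multiset $S_j$ and by $x_{j+1},\dots,x_{2k}$. These fields grow as $j$ decreases, and $\xi_j$ is $\mathcal G_{j-1}$-measurable. By exchangeability and Eq.~\eqref{eq:transductive},
\[
\E[\xi_j\mid\mathcal G_j]=\frac1j\sum_{i\le j}\ell(S_j,x_i)\le\eta+6\sigma+\Delta(\Scln)+\Delta(S_j).
\]
Apply Azuma's inequality once to the forward differences $\xi_j-\E[\xi_j\mid x_1,\dots,x_{j-1}]$ and once to the backward differences $\xi_j-\E[\xi_j\mid\mathcal G_j]$. With probability $1-\delta/2$,
\[
\err_\D(h,c^\star)\le\eta+8\sigma+\Delta(\Scln)+\frac1k\sum_{j\in J}\Delta(S_j).
\]
The last average has mean at most $C\sqrt{v/k}$, and it changes by at most $2/k$ when one reference point changes. By McDiarmid's inequality and Lemma~\ref{lem:gen}, the last two terms are both at most $\sigma$ with probability $1-\delta/2$.
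\end{proof}

The next theorem, proved in Appendix~\ref{app:samples}, shows that this sample size is optimal. Applied to all Boolean functions on $N$ points, it also shows that the labeled sample size in Theorem~\ref{thm:intro-main} is optimal.

\begin{theorem}[Sample lower bound]\label{thm:samples}
There is a universal $\kappa>0$ such that the following holds for all sufficiently small $\eps,\delta$ and every class of VC dimension $v\ge2$. For some $\D$ and for $\eta=1/4-2\eps$, no learner reaches error $\eta+\eps$ with probability $1-\delta$ from $n=\lfloor\kappa\max\{v,\log(1/\delta)\}/\eps^2\rfloor$ labeled examples, even if it knows $\D$.
\end{theorem}

\section{Robust learning with low-degree polynomials}

We work with any space $V$ spanned by features $\psi=(\psi_1,\dots,\psi_N)$. Low-degree polynomials are the main example.

\subsection{Robust learning algorithm via linear programming}

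The approximators may be unbounded and heavy-tailed. The algorithm first uses unlabeled points to find a large region $\Omega$ on which they are bounded.

\begin{algorithm}[H]
\caption{Learning with non-negative approximators.}\label{alg:main}
\begin{algorithmic}[1]
\State Set $\sigma:=\eps/48$, $s:=\lceil160N/\sigma\rceil$, $B:=40s$ and $L:=\lceil C\log(1/\delta)\rceil$.
\State Set aside batches $R_1,\dots,R_L$ of $s$ reference points each. Call the remaining points $\Sref$.
\State Let $\Omega_j:=\{x:\psi(x)\psi(x)^\top\preceq\sum_{z\in R_j}\psi(z)\psi(z)^\top\}$.
\State Let $\Omega$ be the set of points that lie in at least $L/2$ of the sets $\Omega_j$, and let $M:=\{\ind_\Omega\, p:p\in V\}$.
\State Let $K:=\{p\in M:0\le p(x)\le B\text{ at every point }x\text{ of }\Sinp\text{ and }\Sref\}$.
\State For each $y$, let $m_y$ be the output of Algorithm~\ref{alg:stat} on $(\nu_y,\Sref,K,B,\sigma)$, started at $0$.
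\State \Return the combination of $r(m_+)$ and $r(m_-)$.
\end{algorithmic}
\end{algorithm}

\begin{lemma}[Truncation]\label{lem:trunc}
Let $p_+,p_-\in V$ be non-negative, with $\D[p_++p_-]\le2$. With probability $1-\delta/2$ over the batches, $\D(X\setminus\Omega)\le\sigma$ and $p_+,p_-\le B$ on $\Omega$.
\end{lemma}

We prove Lemma~\ref{lem:trunc} in Appendix~\ref{app:trunc}.

\subsection{Learning guarantee}

\begin{theorem}[Learning via non-negative approximation]\label{thm:main}
Let $\D$ be any distribution, and suppose that $c^\star$ has non-negative approximators of error $3\eps/4$ in $V$. Suppose that $n\ge C(N+\log(1/\delta))/\eps^2$ and that there are at least $CN\log(1/\delta)/\eps^2$ reference points. Then Algorithm~\ref{alg:main} runs in time polynomial in $N$, $1/\eps$ and the sample sizes. With probability $1-\delta$, its output satisfies $\err_\D(h,c^\star)\le\eta+\eps$.
\end{theorem}

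\begin{proof}
Let $p_\pm$ be the approximators, so that $\D[p_++p_-]\le2$. Fix batches for which the conclusion of Lemma~\ref{lem:trunc} holds. The space $M$ is then fixed, and $\Scln$ and $\Sref$ are still i.i.d.\ samples. Put $\hat p_y:=\ind_\Omega\,p_y$. These functions take values in $[0,B]$ on all of $X$, so they belong to $K$ whatever the adversary does. Moreover,
\[
\sum_y\|\hat p_y-a_y\|_1\le\frac{3\eps}4+\sigma .
\]
Define
\[
e_1:=\sum_ya_y(1-\hat p_y)_+\in[0,1],\qquad e_2:=\sum_y(\hat p_y-a_y)_+\in[0,2B].
\]
Since $\hat p_y\ge0$, we have $e_1+e_2=\sum_y|\hat p_y-a_y|$. Corollary~\ref{cor:master} and the definition of $\Gamma$ give
\[
\err_\D(h,c^\star)\le\eta+6\sigma+\Scln[e_1]+\Sref[e_2]+\Delta(\Scln)+\Delta(\Sref)+\Gamma(\Sref).
\]
Each of the following five bounds fails with probability at most $\delta/10$.
\begin{itemize}
\item $\Scln[e_1]\le\D[e_1]+\sigma$, by Hoeffding's inequality.
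\item $\Sref[e_2]\le\D[e_2]+\sigma$, by Bernstein's inequality. Indeed, $e_2$ has variance at most $2B\eps=O(N)$ and range $O(N/\eps)$, so $O(N\log(1/\delta)/\eps^2)$ points suffice.
\item Each of $\Delta(\Scln)$, $\Delta(\Sref)$ and $\Gamma(\Sref)$ is at most $\sigma$, by Lemma~\ref{lem:gen}.
\end{itemize}
The error is therefore at most $\eta+3\eps/4+12\sigma=\eta+\eps$.

Membership in $\Omega$ is decided by $L$ tests of positive semidefiniteness. Line~\ref{line:search} of Algorithm~\ref{alg:stat} is a linear program in $N$ variables. By Lemma~\ref{lem:conv} it is solved $O(B^3/\sigma^3)=\poly(N/\eps)$ times. Basic optimal solutions have bit length bounded in terms of the constraints alone, so the iterates have polynomial bit length.
\end{proof}

The standard notions of approximation all imply the hypothesis of Theorem~\ref{thm:main}.

\begin{lemma}[Sources of non-negative approximators]\label{lem:sources}
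Let $\D$ be any distribution on $\R^d$, let $\beta\le1$, and let $q,q_+,q_-$ be polynomials of degree at most $\ell$. In each of the following cases, $c$ has non-negative approximators of degree at most $2\ell$ and error $3\beta$.
\begin{enumerate}
\item ($\cL_2$ approximation) $\|q-c\|_2\le\beta$.
\item (Structured $\cL_1$ approximation) $\|q-c\|_1\le\beta$ and $\|q^2-1\|_1\le\beta$.
\item (Sandwiching) $q_-\le c\le q_+$ pointwise and $\|q_+-q_-\|_1\le\beta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $a_y=(1+yc)/2=a_y^2$. In the first two cases take $p_y:=(1+yq)^2/4$. In the first, Cauchy--Schwarz gives $\|p_y-a_y\|_1\le(\beta/2)(2+\beta/2)$. In the second, use $p_y-a_y=y(q-c)/2+(q^2-1)/4$. In the third case take $p_y:=(1+yq_y)/2\ge a_y$.
\end{proof}

The third case improves a concrete bound. Consider concepts of intrinsic dimension $k$ with $\lambda$-smooth boundary under a subgaussian marginal. By \cite{KSV26}, they have sandwiching degree $\widetilde O(\lambda^2k^3/\eps^4)$ at $\cL_1$ error $\eps$, compared with $\widetilde O(\lambda^2k^3/\eps^6)$ at $\cL_2$ error $\eps$. For functions of $k$ halfspaces under subgaussian log-concave marginals, the runtime $d^{\widetilde O(k^5/\eps^6)}$ of \cite{KSTV26} thus becomes $d^{\widetilde O(k^5/\eps^4)}$.

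\subsection{Consequences of \texorpdfstring{$\cL_1$}{L1} approximation}

\begin{lemma}[From $\cL_1$ to non-negative approximation]\label{lem:l1}
Let $\D$ be the standard Gaussian on $\R^d$ or a product distribution on $\{\pm1\}^d$. Suppose that $\|q-c\|_1\le\beta\le1$ for a polynomial $q$ of degree $\ell\ge1$. Then $c$ has non-negative approximators of error $6\beta$ and degree at most $2\lceil8\ell^2\ln(16/\beta)\rceil$.
\end{lemma}

\begin{proof}
For $t\in[0,1]$, let $T_t$ be the noise operator. It is the Ornstein--Uhlenbeck operator in the Gaussian case, and on the hypercube it resamples each coordinate with probability $1-t$. It is a contraction on $\cL_1$ and $\cL_\infty$. It acts by $T_tf=\sum_jt^jf^{=j}$, where $f^{=j}$ is the degree-$j$ part of the orthogonal expansion of $f$.

Let $t_0:=1-1/(8\ell^2)$. Markov's inequality states that a univariate polynomial $P$ of degree at most $\ell$ satisfies $\max_{[0,1]}|P'|\le2\ell^2\max_{[0,1]}|P|$. Hence $\max_{[0,1]}|P|\le\max_{[0,t_0]}|P|+\frac14\max_{[0,1]}|P|$, and so $|P(1)|\le\frac43\max_{[0,t_0]}|P|$. By the Hahn--Banach and Riesz theorems, there is a signed measure $\lambda$ on $[0,t_0]$ with $\|\lambda\|\le4/3$ and $\int t^j\,d\lambda=1$ for all $j\le\ell$.

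Let $\Lambda:=\int T_t\,d\lambda(t)$. This operator fixes polynomials of degree at most $\ell$. It has norm at most $4/3$ on $\cL_1$ and on $\cL_\infty$, and it multiplies $f^{=j}$ by a number of magnitude at most $\frac43t_0^j$.

Fix $y$, and put $a:=(1+yc)/2$, $u:=(1+yq)/2$ and $b:=\Lambda a$. Then $|b|\le4/3$, and
\[
\|b-a\|_1\le\|\Lambda(a-u)\|_1+\|u-a\|_1\le\tfrac73\cdot\tfrac\beta2 .
\]
Since $b^2-a=(b-a)(b+a)$ and $|b+a|\le7/3$, we get $\|b^2-a\|_1\le\frac{49}{18}\beta$.

Let $g$ be the truncation of $b$ to degree $k:=\lceil8\ell^2\ln(16/\beta)\rceil$. Then $\|g-b\|_2\le\frac43t_0^k\le\beta/12$ and $\|g+b\|_2\le8/3$, so $\|g^2-b^2\|_1\le\frac29\beta$. Thus $p_y:=g^2$ is non-negative and satisfies $\|p_y-a\|_1\le\frac{53}{18}\beta\le3\beta$.
\end{proof}

Taking $\beta=\eps/8$ and applying Theorem~\ref{thm:main} gives the following.

\begin{corollary}[Learning via $\cL_1$ approximation]\label{cor:l1}
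Let $\D$ be as in Lemma~\ref{lem:l1}, and suppose that $\C$ has degree-$\ell$ approximators of $\cL_1$ error $\eps/8$. Then Algorithm~\ref{alg:main}, run with the polynomials of degree $O(\ell^2\log(1/\eps))$, reaches error $\eta+\eps$ with probability $1-\delta$ in time $(d+1)^{O(\ell^2\log(1/\eps))}\,\poly(\log(1/\delta))$.
\end{corollary}

\section{Robust learning with statistical queries}

Let $\D_c$ be the law of $(x,c(x))$ for $x\sim\D$. The adversary chooses a distribution $P$ with $d_{\mathrm{TV}}(P,\D_{c^\star})\le\eta$. A sample from $P$ can be produced by bounded contamination of rate $\eta+o(1)$ with high probability. An SQ learner \cite{Kea98} knows $\D$ and $\eta$ and has unlimited computation. It submits queries $f:X\times\{\pm1\}\to[-1,1]$ and receives $P[f]$ to within a tolerance $\tau$. It must reach error $\eta+\eps$ for every $\eta$, $c^\star$ and $P$.

In this section $\eps<1/4$. We write $P_0$ for the law of $(x,y)$ when $x\sim\D$ and $y$ is an independent uniform sign. Both lower bounds rest on the following lemma, proved in Appendix~\ref{app:dual}.

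\begin{lemma}[Duality]\label{lem:dual}
Let $V\subseteq\cL_1(\D)$ be finite-dimensional and contain the constants. Suppose that no pair $p_\pm\in V$ that is non-negative almost everywhere satisfies $\sum_y\|p_y-\ind\{c=y\}\|_1\le5\eps$. Then there are bounded functions $g_+,g_-\ge0$ with $\D[g_yp]=\frac12\D[p]$ for all $p\in V$, such that the distribution $P(dx,y)=g_y(x)\D(dx)$ satisfies $d_{\mathrm{TV}}(P,\D_c)\le\frac12-2\eps$.
\end{lemma}

\subsection{A characterization for every marginal}

Let $N^+(\alpha)$ be the least dimension of a space in which every $c\in\C$ has non-negative approximators of error $\alpha$.

\begin{theorem}[SQ characterization]\label{thm:sq}
Let $\D$ be any distribution.
\begin{enumerate}
\item With $N=N^+(\eps/2)$, a deterministic SQ learner reaches error $\eta+\eps$ using $\poly(N/\eps)$ queries of tolerance $\Omega(\eps^2/N^2)$.
\item If $\C=-\C$ and a deterministic SQ learner reaches error $\eta+\eps$ using $Q$ queries of any tolerance, then $N^+(5\eps)\le2Q+1$.
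\end{enumerate}
\end{theorem}

\begin{proof}
\emph{Part 1.} Set $\sigma:=\eps/14$, and let $V$ be a space attaining $N$. Approximators are integrable, so we may assume that all of $V$ is. The elements of $V$ that vanish almost everywhere have a common zero set $X_0$ of full measure. By Auerbach's lemma, the restriction of $V$ to $X_0$ has a basis $(\psi_i)$ with $\|\psi_i\|_1=1$ in which every $p$ has coefficients of magnitude at most $\|p\|_1$.

Let $\Omega:=\{x\in X_0:\sum_i|\psi_i(x)|\le N/\sigma\}$, so that $\D(X\setminus\Omega)\le\sigma$ by Markov's inequality. Let $K$ consist of the non-negative functions of the form $\ind_\Omega\sum_i\lambda_i\psi_i$ with all $|\lambda_i|\le2$. They are bounded by $B:=2N/\sigma$. The set $K$ contains $\ind_\Omega\,p_y$ for the approximators $p_y$ of $c^\star$.

Let $\nu_y$ be the part of $P$ with label $y$, let $\nu^\circ_y:=a_y\D$, and let $\rho:=\D$. Eq.~\eqref{eq:tv} still holds. At most $N$ queries of tolerance $\sigma^2/(16N^2)$ give every $\nu_y[w(m)\ind_\Omega\psi_i]$ to within $\sigma/(8N)$. They therefore give $G(m,\cdot)$ to within $\sigma/2$ on all of $K$. Comparing the estimated maximum with $3\sigma/2$ implements line~\ref{line:search} of Algorithm~\ref{alg:stat}, and Lemma~\ref{lem:conv} bounds the number of rounds. The last term in Corollary~\ref{cor:master} vanishes, so the error is at most $\eta+6\sigma+\eps/2+\sigma=\eta+\eps$.

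\emph{Part 2.} Run the learner with $\eta=\frac12-2\eps$, answering each query $f$ with $P_0[f]$. Let $h_0$ be its output. Let $V$ be spanned by the constant $1$ and the functions $f(\cdot,\pm1)$ for its queries $f$.

Fix $c\in\C$. The errors of $h_0$ against $c$ and $-c$ sum to $1$, and Definition~\ref{def:nonneg} is symmetric under negation. So we may assume that $\err_\D(h_0,c)\ge1/2$. Suppose that the hypothesis of Lemma~\ref{lem:dual} holds for $c$. The lemma gives an admissible $P$ with $P[f]=P_0[f]$ for all $Q$ queries. On this $P$ the learner outputs $h_0$, whose error exceeds $\eta+\eps$. This is a contradiction, so $c$ has approximators of error $5\eps$ in $V$ that are non-negative almost everywhere.

The almost-everywhere non-negative elements of $V$ have a countable dense subset, in the topology of coefficients. Hence they are all non-negative on a single set $X_0$ of full measure. The space $\ind_{X_0}V$ shows that $N^+(5\eps)\le2Q+1$.
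\end{proof}

\subsection{Optimality of polynomials for Gaussian and uniform marginals}

In the Gaussian case, an \emph{embedding} $U$ is a $k\times d$ matrix with orthonormal rows. In the uniform case on $\{\pm1\}^d$, it is a map that selects $k$ distinct coordinates.

\begin{theorem}[SQ lower bound]\label{thm:sq-degree}
Let $c_0$ be a concept on $k$ standard Gaussian or uniform variables that has no non-negative approximators of degree $\ell$ and error $5\eps$. Let $\C$ contain $\pm c_0(Ux)$ for every embedding $U$. Suppose that a randomized SQ learner reaches error $\eta+\eps$ with probability $2/3$, using $Q$ queries of tolerance $\tau$. Then
\[
Q/\tau\ge\kappa\, d^{(\ell+1)/4},
\]
where $\kappa=\kappa(c_0,\ell,\eps)>0$ does not depend on $d$.
\end{theorem}

\begin{proof}
For these marginals, a polynomial that is non-negative almost everywhere is non-negative. Apply Lemma~\ref{lem:dual} to $c_0$ and the polynomials of degree at most $\ell$. The functions $u_y:=g_y-1/2$ are bounded and orthogonal to all such polynomials. For an embedding $U$ and a sign $s$, let $P_{U,s}$ have density $g_{sy}(Ux)$ at $(x,y)$. It is within distance $\eta:=\frac12-2\eps$ of the clean distribution of $s\,c_0(Ux)$.

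Fix $u\in\{u_+,u_-\}$, write $u_U(x):=u(Ux)$, and let $U,U'$ be independent uniformly random embeddings. We claim that
\begin{equation}\label{eq:corr}
\E_{U,U'}\bigl|\D[u_Uu_{U'}]\bigr|=O\bigl(d^{-(\ell+1)/2}\bigr).
\end{equation}
Here and below, implied constants depend on $k$, $\ell$ and $g_\pm$ only.

In the Gaussian case, let $A_j$ be the Hermite coefficient tensors of $u$, normalized so that $\sum_j\|A_j\|^2=\|u\|_2^2$. Then
\[
\bigl|\D[u_Uu_{U'}]\bigr|=\Bigl|\sum_{j>\ell}\bigl\langle A_j,(UU'^\top)^{\otimes j}A_j\bigr\rangle\Bigr|\le\|UU'^\top\|_{\mathrm{op}}^{\ell+1}\|u\|_2^2 .
\]
Each of the $k^2$ entries of $UU'^\top$ is distributed as a coordinate of a random unit vector in $\R^d$, which gives Eq.~\eqref{eq:corr}. On the hypercube, the correlation vanishes unless $U$ and $U'$ share more than $\ell$ coordinates. That event has probability $O(d^{-(\ell+1)})$.

For any $f:X\to[-1,1]$, let $\chi(U)$ be the sign of $\D[fu_U]$. By Cauchy--Schwarz and Eq.~\eqref{eq:corr},
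\[
\E_U\bigl|\D[fu_U]\bigr|=\D\bigl[f\cdot\E_U[\chi(U)u_U]\bigr]\le\bigl\|\E_U[\chi(U)u_U]\bigr\|_2=O\bigl(d^{-(\ell+1)/4}\bigr).
\]
Summing over the two labels, every query $f$ satisfies $\E_{U,s}|P_{U,s}[f]-P_0[f]|=O(d^{-(\ell+1)/4})$.

Let the oracle answer $P_0[f]$ whenever that answer is valid. Fix the learner's coins, and let $h_0$ be its output when every answer is $P_0[f]$. By Markov's inequality and a union bound, the learner outputs $h_0$ except with probability $O(Qd^{-(\ell+1)/4}/\tau)$ over $(U,s)$. For each $U$, the hypothesis $h_0$ has error at least $1/2>\eta+\eps$ for one of the two signs. So the learner fails with probability at least $1/2-O(Qd^{-(\ell+1)/4}/\tau)$, and this must be at most $1/3$.
\end{proof}

\appendix

\section{Generalization bounds}

\subsection{Proof of Lemma~\ref{lem:gen}}\label{app:gen}

We use four standard facts \cite[Chapters 4 and 5]{Wai19}.
\begin{itemize}
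\item The expected uniform deviation of a class is at most twice its Rademacher complexity.
\item A class of indicators with VC dimension $v$ has Rademacher complexity $O(\sqrt{v/k})$.
\item Taking convex hulls does not change Rademacher complexity.
\item Composing with bounded $\lambda$-Lipschitz maps, which may depend on the point, multiplies it by $O(\lambda)$ and adds $O(1/\sqrt k)$.
\end{itemize}
Part 1 follows, because $t\mapsto a_y\phi(t)$ is $4$-Lipschitz and $t\mapsto|r(t)-a_y|$ is $(1/\sigma)$-Lipschitz.

For Part 2, we have
\[
r(m)=\int_0^1\ind\{m>\tfrac12+\sigma\theta\}\,d\theta,\qquad \phi(m)=-1+2\int_0^1\ind\{m<\tfrac1{2\theta}\}\,d\theta .
\]
Threshold sets of functions in an $N$-dimensional space have VC dimension at most $N+1$. So $r(m)$ and $(1+\phi(m))/2$ are averages of indicators from a class of VC dimension $O(N)$. The functions $a_y\phi(m)$ and $|r(m)-a_y|=a_y+(1-2a_y)r(m)$ are obtained from these by $O(1)$-Lipschitz maps.

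For Part 3, all the functions involved take values in $[-1,1]$. Apply McDiarmid's inequality. \qed

\subsection{Proof of Lemma~\ref{lem:trunc}}\label{app:trunc}

A point $x$ lies in $\Omega_j$ exactly when $p(x)^2\le\sum_{z\in R_j}p(z)^2$ for all $p\in V$. Take any $s+1$ points, and let $\Pi$ be the orthogonal projection of $\R^{s+1}$ onto the value vectors of $V$. If point $i$ violates the condition relative to the other $s$ points, then some unit vector in the range of $\Pi$ has squared $i$-th coordinate above $1/2$. Hence $\Pi_{ii}>1/2$. Since $\operatorname{tr}\Pi\le N$, at most $2N$ points can violate the condition. By exchangeability, $\E\,\D(X\setminus\Omega_j)\le2N/s\le\sigma/80$.

Call batch $j$ \emph{good} if $\D(X\setminus\Omega_j)\le\sigma/4$ and $\sum_{z\in R_j}(p_++p_-)(z)\le40s$. By Markov's inequality, each batch is good with probability at least $0.9$. By Hoeffding's inequality, at least $3L/4$ batches are good with probability $1-\delta/2$. Assume this event.

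Every $x\in\Omega$ lies in $\Omega_j$ for some good $j$, and so
\[
p_y(x)\le\Bigl(\sum_{z\in R_j}p_y(z)^2\Bigr)^{1/2}\le\sum_{z\in R_j}p_y(z)\le B.
\]
Every $x\notin\Omega$ lies outside $\Omega_j$ for at least $L/4$ good indices $j$. Therefore
\[
\D(X\setminus\Omega)\le\frac4L\sum_{j\text{ good}}\D(X\setminus\Omega_j)\le\sigma. \tag*{\qed}
\]

\section{Proofs for the lower bounds}

\subsection{Proof of Theorem~\ref{thm:samples}}\label{app:samples}

Let $k:=\lfloor v/2\rfloor$ if $v\ge\log(1/\delta)$, and let $k:=1$ otherwise. Let $\D$ be uniform on $2k$ shattered points, grouped into $k$ pairs. Choose the target so that its labels on these points are uniformly random. Let $Z_i$ be the difference between the numbers of occurrences of the two points of pair $i$ in the clean sample, and let $Z:=\sum_i|Z_i|$. Let $I$ contain the less frequent point of each pair, with ties broken in a fixed way. The points of $I$ occupy $(n-Z)/2$ entries.

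Let $\mathcal E$ be the event $Z\ge8\eps n+2k$. On $\mathcal E$, the adversary relabels the successive occurrences of each point of $I$ as $+1,-1,+1,\dots$. This changes at most $(n-Z)/4+k/2\le\eta n$ entries. The learner's view is then unchanged if the target's labels on $I$ are all negated. The two resulting errors on $I$ sum to $\D(I)=1/2$. So, given $\mathcal E$, the error is at least $1/4>\eta+\eps$ with probability at least $1/2$. It remains to show that $\Pr[\mathcal E]>2\delta$.

Suppose first that $v\ge\log(1/\delta)$. For small $\eps$ we have $n\ge k$, so $\E Z_i^2=n/k$ and $\E Z_i^4\le4(n/k)^2$. H\"older's inequality gives $\E|Z_i|\ge\frac12\sqrt{n/k}$, and hence $\E Z\ge\frac12\sqrt{nk}$. Also $\E Z^2\le nk$. By the Paley--Zygmund inequality, $Z\ge\frac14\sqrt{nk}$ with probability at least $1/16$. Since $v\le3k$, this threshold is at least $8\eps n+2k$ once $\kappa$, and then $\eps$, is small enough.

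Otherwise $Z$ is the absolute value of a sum of $n$ random signs. The standard binomial lower bound gives $\Pr[Z\ge t]\ge C^{-1}e^{-Ct^2/n}$ for $t\le n/2$. For small $\eps$ we have $8\eps n+2\le10\eps n\le n/2$. So $\Pr[\mathcal E]\ge C^{-1}\delta^{100C\kappa}>2\delta$ when $\kappa$ and $\delta$ are small. \qed

\subsection{Proof of Lemma~\ref{lem:dual}}\label{app:dual}

Identify functions that agree almost everywhere. Fix $y$ and put $a:=\ind\{c=y\}$. Let $\alpha_y$ be the infimum of $\|p-a\|_1$ over non-negative $p\in V$, so that $\alpha_++\alpha_-\ge5\eps$. For a linear functional $\zeta$ on $V$, define
\[
F(\zeta):=\inf\bigl\{\|g-a\|_1:\ g\ge0\text{ is bounded, and }\D[gp]=\zeta(p)\text{ for all }p\in V\bigr\}.
\]
The function $F$ is convex and non-negative. Let $\zeta_0(p):=\frac12\D[p]$. No nonzero $p\in V$ is orthogonal to all bounded functions, so every functional on $V$ is represented by a bounded function. Small bounded perturbations of $g=1/2$ therefore show that $F$ is finite near $\zeta_0$. Hence $F$ has a subgradient at $\zeta_0$. That is, some $u\in V$ satisfies
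\[
F(\zeta_0)\le\|g-a\|_1+\D\bigl[(g-\tfrac12)u\bigr]\qquad\text{for all bounded }g\ge0 .
\]
Taking $g$ to be a large multiple of $\ind\{u<-1\}$ shows that $u\ge-1$ almost everywhere. Thus $p:=(1+u)/2\in V$ is non-negative. Now take $g:=a\cdot\ind\{u\le1\}$. Pointwise,
\[
|g-a|+(g-\tfrac12)u=a\min\{u,1\}-\tfrac u2=\tfrac12-|p-a| .
\]
Hence $F(\zeta_0)\le\frac12-\alpha_y$. Choose a feasible $g_y$ for $\zeta_0$ with $\|g_y-a\|_1\le\frac12-\alpha_y+\eps/2$.

Since $V$ contains the constants, $\D[g_y]=1/2$ for both labels, so $P$ is a probability distribution. Finally,
\[
d_{\mathrm{TV}}(P,\D_c)=\frac12\sum_y\bigl\|g_y-\ind\{c=y\}\bigr\|_1\le\frac12-\frac{5\eps}2+\frac\eps2=\frac12-2\eps . \tag*{\qed}
\]

\end{document}
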